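\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Note}{Remark}

\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\LE}{\leqslant}
\newcommand{\GE}{\geqslant}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf A Short Proof of the Eigenvalue Asymptotics\\[0.2cm]
for the Orr--Sommerfeld Equation\\[0.3cm]
with Linear Profile}

\vspace{12mm}
{\bf Abstract}
\end{center}

\noindent
At large Reynolds numbers the eigenvalues of the Orr--Sommerfeld problem with
linear profile line up along two pairs of curves and a ray. A short proof is
given of the Dyachenko--Shkalikov theorem describing these curves, the
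eigenvalues on them and their counting functions. It rests on one residue and
one Gaussian integral. The same computation gives the eigenvalues on the ray,
with a corrected remainder.

\section*{Introduction}

The Orr--Sommerfeld problem for plane Couette flow can be written as
\begin{gather}
-i\eps w''=(x-\lambda)w,\qquad w=y''-\alpha^2y, \label{os}\\
y(\pm1)=y'(\pm1)=0. \label{bc}
\end{gather}
The wave number $\alpha>0$ is fixed, $\eps=1/(\alpha R)$ where $R$ is the
Reynolds number, and the spectral parameter $\lambda$ is normalized as in
\cite{DS}. The substitution $y(x)\mapsto\overline{y(-x)}$ shows that the
spectrum is symmetric about the imaginary axis.

Morawetz \cite{Mor} proved that, as $\eps\to0$, the eigenvalues can accumulate
only on the segments $[\pm1,-i/\sqrt3]$ and the ray $[-i/\sqrt3,-i\infty)$. For
the model problem, in which \eqref{bc} is replaced by $w(\pm1)=0$, Shkalikov
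\cite{Sh1} found one row of eigenvalues along each segment. Problem \eqref{os},
\eqref{bc} has two rows, one on either side of the segment. Chapman \cite{Ch}
discussed this splitting, and Dyachenko and Shkalikov \cite[Theorem 5]{DS}
obtained the equations of the two curves, formulas for the eigenvalues and the
counting functions; see also the survey \cite{Sh2}.

We know of no proof of that theorem other than the original one. Results for
more general profiles give the leading term of the counting function
\cite{Sh3}, or an eigenvalue at distance of order $\eps^{1/3}$ from an endpoint
\cite{AH}, but not the two curves. The argument in \cite{DS} extends the
asymptotics of the Airy function to a domain approaching the negative semiaxis,
estimates weighted integrals of this function along a radius and along an arc,
and uses different fundamental systems on the two sides of the segment.

Our aim is to prove the theorem without any of these steps. The primitives of
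$e^{\pm\alpha x}w$ are Laplace integrals with a single pole, and three of them
add up to the residue. At each wall, two of the three are Gaussian integrals
\emph{for every $\lambda$ in the half-strip}
$$
\Pi=\{\lambda:\ |\RE\lambda|\LE1,\ \IM\lambda\LE0\}.
$$
Keeping these two at each wall gives one formula for the characteristic
determinant, valid on and across all three limit lines. No asymptotic theory of
the Airy function is needed.

The tools are classical. The passage to integral conditions on $w$ goes back to
Orr (see \cite{Sh2}). Contour integrals and primitives of Airy functions have
long been used for this flow \cite{Wa,Ro,DR}, and a linear relation among three
primitives is also used in \cite[Lemma 3]{DS}. Moving the contour to the
vertical line through the saddle point is Copson's device for Airy's integral
\cite{Co}.

The paper is arranged as follows.

In Section \ref{s1} we derive the formula for the determinant
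(Lemma \ref{l2}).

In Section \ref{s2} we deduce from it the theorem of Dyachenko and Shkalikov
(Theorem \ref{t1}), together with the fact that each index corresponds to
exactly one eigenvalue on each curve.

Section \ref{s3} is not needed for Theorem \ref{t1}. It applies the same formula
to the ray (Theorem \ref{t2}) and shows that the remainder stated in
\cite[Theorem 6]{DS} has to be enlarged near the knot $-i/\sqrt3$.

Throughout, $\eps$ is sufficiently small and powers have their principal values.
The constants in $O$ and $\asymp$ depend only on $\alpha$ and on the number
$\theta$ fixed in Section \ref{s2}.

\section{The characteristic equation}\label{s1}

For $|p|\LE1/4$, $a>1/4$ and $\omega=e^{2\pi i/3}$ put
$$
F(z,p)=\frac1{2\pi i}\int\limits_{a-i\infty}^{a+i\infty}
\frac{e^{s^3/3-zs}}{s-p}\,ds,\qquad
F_j(z,p)=F(\omega^jz,\omega^{-j}p),\quad j=0,\pm1.
$$
We have $\RE s^3\LE-2a|s|^2$ when $\RE s\GE a$ and $|\arg s|\GE\pi/3$. Hence $F$
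is entire in $z$ and independent of $a$, and the two ends of the line may be
bent onto the rays $\arg s=\pm\pi/3$, $|s|\GE2a$. Call the bent contour
$\Gamma$.

\begin{Lemma}\label{l1}
$1^\circ$. $F_{-1}(z,p)+F_0(z,p)+F_1(z,p)=e^{p^3/3-pz}$.

$2^\circ$. If $|z|\GE1$ and $|\arg z|\LE2\pi/3$, then
$$
F(z,p)=\frac{e^{-\frac23z^{3/2}}}{2\sqrt\pi\,z^{3/4}}
\Bigl(1+O\bigl(|z|^{-3/2}+|p|\,|z|^{-1/2}\bigr)\Bigr).
$$
\end{Lemma}

\begin{proof}
A rotation of $s$ turns $F_j$ into the integral of the same function as in
$F_0$, taken over $\omega^j\Gamma$. In the sum the rays cancel and leave a
triangle around the pole $s=p$. This proves $1^\circ$.

For $2^\circ$ let $q=z^{1/2}$. Then $\RE q\GE|q|/2\GE1/2$, so we may take
$a=\RE q$ and $s=q+iu$:
$$
F(z,p)=\frac{e^{-\frac23q^3}}{2\pi q}\int\limits_{-\infty}^{\infty}
e^{-qu^2}\,\frac{e^{-iu^3/3}}{1+v}\,du,\qquad v=\frac{iu-p}{q}.
$$
Since $|1+v|\GE(\RE q-|p|)/|q|\GE1/4$, the fraction under the integral is
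$1-iu^3/3-v+O(u^6+|v|^2)$. The terms odd in $u$ contribute nothing,
$\int e^{-qu^2}du=(\pi/q)^{1/2}$, and
$\int|e^{-qu^2}|u^{2n}du=O(|q|^{-n-1/2})$ for $n=0,1,3$. This gives $2^\circ$.
\end{proof}

Since $\bigl(e^{\pm\alpha x}(y'\mp\alpha y)\bigr)'=e^{\pm\alpha x}w$, a number
$\lambda$ is an eigenvalue if and only if the first equation in \eqref{os} has a
solution $w\not\equiv0$ with
$$
\int\limits_{-1}^1w(x)\,\ee(x)\,dx=0,\qquad
\ee(x)=(e^{\alpha x},e^{-\alpha x}).
$$
Put $z=-i\eps^{-1/3}(x-\lambda)$ and $p=i\alpha\eps^{1/3}$, so that
$pz=\alpha(x-\lambda)$. The equation becomes $w_{zz}=zw$. It has the independent
solutions $\Ai(z)$ and $\Ai(\omega z)$, where
$\Ai(z)=\frac1{2\pi i}\int_\Gamma e^{s^3/3-zs}ds$ (see \cite{Ol}). Consider the
vectors
$$
U_j(x)=\bigl(e^{\alpha x}F_j(z,p),\ e^{-\alpha x}F_j(z,-p)\bigr).
$$
Differentiation cancels the denominators $s\mp p$ and gives
$U_j'=i\eps^{-1/3}\omega^j\Ai(\omega^jz)\,\ee(x)$. So the eigenvalues are the
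zeros of the entire function
$$
\Delta(\lambda)=\bigl(U_0(1)-U_0(-1)\bigr)\wedge\bigl(U_1(1)-U_1(-1)\bigr),
$$
and multiplicity will mean the order of the zero. Here $\wedge$ is the
determinant of two vectors divided by $2\sinh2\alpha$, so that
$\ee(x)\wedge\ee(x')=\sinh\alpha(x-x')/\sinh2\alpha$. By Lemma \ref{l1},
$1^\circ$,
\begin{equation}\label{sum}
U_{-1}(x)+U_0(x)+U_1(x)=K,\qquad K=\ee(\lambda-i\alpha^2\eps/3).
\end{equation}

We shall express $\Delta$ through the quantities
\begin{gather*}
Z=\eps^{-1/3}e^{i\pi/6}(1+\lambda),\qquad \zeta=\tfrac23Z^{3/2},\qquad
X=e^{i(\zeta+\pi/4)},\\
m=2\sqrt\pi\,Z^{3/4}=\sqrt{6\pi\zeta},\qquad
S=\ee(1)\wedge K=\frac{\sinh\alpha(1-\lambda+i\alpha^2\eps/3)}{\sinh2\alpha}
\end{gather*}
and their mirror images, which are marked by a star:
$X_*(\lambda)=\overline{X(-\bar\lambda)}$, and so on. In particular
$S_*=K\wedge\ee(-1)$. For a number or vector $c$, let $[c]$ stand for
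$c+O(\eta)$, where
$$
\eta=\eps^{1/2}(d^{-1/2}+d^{-3/2}),\qquad d=\min\{|1+\lambda|,|1-\lambda|\}.
$$

\begin{Lemma}\label{l2}
For $\lambda\in\Pi$ with $d\GE\eps^{1/3}$, the holomorphic function
$\Phi=mm_*XX_*\Delta$ has the form
\begin{multline}\label{main}
\Phi=[1]+[1]X^2+[1]X_*^2-[S]\,mX-[S_*]\,m_*X_*\\
+[0]\,\frac m{m_*}XX_*+[0]\,\frac{m_*}mXX_*.
\end{multline}
\end{Lemma}

\begin{proof}
Let $A_\pm=U_0(\pm1)$ and $B_\pm=U_{\pm1}(\pm1)$. At $x=-1$ we have
$z=e^{i\pi/3}Z$ and $\omega^{-1}z=e^{-i\pi/3}Z$. At $x=1$ we have
$z=e^{-i\pi/3}Z_*$ and $\omega z=e^{i\pi/3}Z_*$. As $|\arg Z|\LE\pi/3$ and
$|\arg Z_*|\LE\pi/3$ in $\Pi$, Lemma \ref{l1}, $2^\circ$, applies at all four
points:
$$
A_-=\frac{[\ee(-1)]}{mX},\quad B_-=\frac{X[\ee(-1)]}{m},\quad
A_+=\frac{[\ee(1)]}{m_*X_*},\quad B_+=\frac{X_*[\ee(1)]}{m_*}.
$$
By \eqref{sum}, $U_1(-1)=K-A_--B_-$. Therefore
\begin{align*}
\Delta&=(A_+-A_-)\wedge(A_-+B_-+B_+-K)\\
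&=A_+\wedge A_-+A_+\wedge B_-+B_+\wedge A_--A_+\wedge K-K\wedge A_-\\
&\qquad+A_+\wedge B_++B_-\wedge A_-.
\end{align*}
Since $K$ is bounded in $\Pi$, multiplication by $mm_*XX_*$ turns these seven
terms into the seven terms of \eqref{main}, in the same order.
\end{proof}

\section{The eigenvalues near the segment $[-1,-i/\sqrt3]$}\label{s2}

We use the coordinates and the domain of \cite{DS}. Write
$\lambda=-1+e^{-i\pi/6}(t+i\gamma)$. Then $Z=\eps^{-1/3}(t+i\gamma)$, and the
segment is $\gamma=0$, $0\LE t\LE2/\sqrt3$. Fix
$\theta=\frac\nu3(3/4)^{3/4}$ with $\nu>1$, and let
$$
\eps^{-1/3}T_1(\eps)\to+\infty,\qquad T_2(\eps)=2\theta\eps^{1/2}\ln\eps^{-1}.
$$
The domain $\Omega_\eps$ consists of the $\lambda\in\Pi$ with $\RE\lambda\LE0$
and $|1+\lambda|\GE T_1$ that lie on or above the line through $\lambda=1$ and
the point $(t,\gamma)=(2/\sqrt3-T_2,0)$.

The mirror coordinate
$$
\gamma_*=1-\tfrac{\sqrt3}2\,t+\tfrac12\gamma=\gamma-\RE\lambda
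$$
is the signed distance from the line carrying the other segment. Put
$\ell=(3/4)^{1/4}\eps^{1/2}\ln\eps^{-1}$, so that $\sqrt3\,T_2=\nu\ell$. At the
two points defining the lower edge of $\Omega_\eps$ the function $\gamma_*$
equals $0$ and $\nu\ell/2$, and the second point tends to the imaginary axis.
Hence
\begin{equation}\label{omega}
\gamma_*\GE(\nu/2+o(1))\,\ell\quad\text{in }\Omega_\eps.
\end{equation}
Thus $\Omega_\eps\subset G^+\cup G^-$, where $G^\pm$ consists of the
$\lambda\in\Pi$ with $\RE\lambda\LE0$, $|Z|\GE1$ and
$$
\gamma\GE0,\ \ \gamma_*\GE\ell/2\quad\text{for }G^+,\qquad\qquad
\gamma\LE0,\ \ \gamma_*\GE\ell/4\quad\text{for }G^-.
$$
In these sets $X_*$ is negligible, and the equation $\Phi=0$ is essentially
$X+X^{-1}=mS$. For large $m$ its roots are close to $(mS)^{\mp1}$, which is why
there are two curves. The next lemma makes this precise.

\begin{Lemma}\label{l3}
Let $\Phi^+=\Phi$, $\Phi^-=X^{-2}\Phi$ and $E^\pm=mSX^{\pm1}$. Then
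$$
\Phi^\pm=1-E^\pm+O(|m|^{-1})\,(1+|E^\pm|)\quad\text{in }G^\pm.
$$
\end{Lemma}

\begin{proof}
The sets $G^\pm$ are uniformly bounded, and in them
$$
|X^{\pm1}|\LE1,\qquad |S|\asymp1,\qquad 1\LE|m|\LE|m_*|\asymp\eps^{-1/4},\qquad
\eta=O(|m|^{-2}).
$$
The inequality $\RE\lambda\LE0$ means that $\sqrt3\,t_*+\gamma_*\GE2$, so
$$
-\eps^{1/2}\ln|X_*|=\int\limits_0^{\gamma_*}\RE\sqrt{t_*+iu}\,du
\GE\gamma_*\sqrt{t_*}\GE\gamma_*\Bigl(\frac{2-\gamma_*}{\sqrt3}\Bigr)^{1/2}.
$$
We have $\gamma_*\LE1$ in $\Pi$, and the right-hand side increases on $[0,1]$.
At $\gamma_*=\kappa\ell$ it equals $\kappa\eps^{1/2}\ln\eps^{-1}+O(\ell^2)$.
Taking $\kappa=1/2$ and $\kappa=1/4$, we get $m_*X_*=O(\eps^{1/4})=O(|m|^{-1})$
in $G^+$ and $m_*X_*=O(1)$ in $G^-$. Now \eqref{main} gives
$\Phi^\pm=1-E^\pm+O(|m|^{-1}+|X^{\pm1}|)$, and $|X^{\pm1}|\asymp|E^\pm|/|m|$.
\end{proof}

\begin{Theorem}\label{t1}
Let $\tau_k=(3\pi k\eps^{1/2})^{2/3}$, and let $k_2$ be the largest $k$ with
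$\tau_k\LE2/\sqrt3-\frac34T_2$. There is an integer $k_1$, independent of
$\eps$, such that for small $\eps$ problem \eqref{os}, \eqref{bc} has distinct
simple eigenvalues $\lambda_k^\pm$, $k_1\LE k\LE k_2$, and no other eigenvalues
in $\Omega_\eps$. The coordinates $(t,\gamma)=(t_k^\pm,\gamma_k^\pm)$ of
$\lambda=\lambda_k^\pm$ satisfy
\begin{gather}
\gamma=\pm\frac{\eps^{1/2}}{t^{1/2}}
\left(\ln\frac{c(\lambda)t^{3/4}}{\eps^{1/4}}
+O\Bigl(\frac{\eps^{1/4}}{t^{3/4}}\Bigr)\right),\label{curve}\\
\frac{t^{3/2}}{\eps^{1/2}}=3\pi\Bigl(k-\frac18\mp k_0(\lambda)\Bigr)
+O\Bigl(\frac1{\sqrt k}\Bigr),\label{quant}
\end{gather}
where
$$
c(\lambda)=2\sqrt\pi\,\frac{|\sinh\alpha(1-\lambda)|}{\sinh2\alpha},\qquad
k_0(\lambda)=\frac1{2\pi}\arg\sinh\alpha(1-\lambda),
$$
the argument being continuous for $\RE\lambda<1$ and zero for real $\lambda<1$.
In particular,
$\gamma=\pm\eps^{1/2}t^{-1/2}\bigl(\frac14\ln(t^3/\eps)+O(1)\bigr)$.

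If $\lambda$ is the point of the segment with coordinate $t\LE2/\sqrt3-T_2$,
then for either sign the number of eigenvalues with $t_k^\pm\LE t$ is
\begin{equation}\label{count}
N^\pm(\lambda,\eps)=\frac{t^{3/2}}{3\pi\eps^{1/2}}+O(1)
=-\frac{\eps^{-1/2}}{2\pi}\int\limits_\lambda^{-1}
e^{-i\pi/4}\sqrt{x-\lambda}\,dx+O(1).
\end{equation}
\end{Theorem}

\begin{proof}
Take $\zeta$ as the independent variable and put $b=\ln(mS)$, with the branch
corresponding to that of $k_0$. Then
$E^\pm=\exp\bigl(b\pm i(\zeta+\pi/4)\bigr)$. All points used below lie in a
bounded part of $\Pi\cap\{\RE\lambda\LE1/2\}$. There
$b=\frac12\ln\zeta+O(1)$ and $db/d\zeta=O(1/\zeta)$, because
$d\lambda/d\zeta=2(1+\lambda)/(3\zeta)$. Let $b_k$ be the value of $b$ at
$\zeta=2\pi k$, that is, at the point $(\tau_k,0)$. If $k$ is large and
$\zeta=2\pi k+O(\ln k)$, then $b=b_k+O(k^{-1}\ln k)$ and
$\gamma/t=O(k^{-1}\ln k)$, whence
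\begin{equation}\label{expand}
\begin{aligned}
\zeta&=\tfrac23\eps^{-1/2}t^{3/2}+i\eps^{-1/2}t^{1/2}\gamma+O(k^{-1}\ln^2k),\\
b&=\ln\bigl(c(\lambda)t^{3/4}\eps^{-1/4}\bigr)+2\pi ik_0(\lambda)
+O(k^{-1}\ln k).
\end{aligned}
\end{equation}

\emph{Location.} Let $\lambda\in G^\pm$ be an eigenvalue with $|\zeta|$ large;
this covers every eigenvalue in $\Omega_\eps$. By Lemma \ref{l3},
$E^\pm=1+O(|\zeta|^{-1/2})$. Since $\RE\zeta\GE0$ and $b=O(\ln|\zeta|)$, taking
logarithms gives
\begin{equation}\label{root}
\zeta=2\pi k-\pi/4\pm ib+O(k^{-1/2})
\end{equation}
with a large positive integer $k$. By \eqref{expand}, the imaginary and real
parts of \eqref{root} are \eqref{curve} and \eqref{quant}. Moreover, $\zeta$
lies in the disc
$$
Q_k^\pm=\{|\zeta-\zeta_k^\pm|\LE1\},\qquad \zeta_k^\pm=2\pi k-\pi/4\pm ib_k.
$$

\emph{Existence and uniqueness.} For large $k$ these discs are disjoint, because
$b_k=\frac12\ln k+O(1)$ and $b_{k+1}-b_k=O(1/k)$. If $Q_k^\pm\subset G^\pm$,
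then Lemma \ref{l3} gives
$$
\Phi^\pm=1-e^{\pm i(\zeta-\zeta_k^\pm)}+O(k^{-1/2})\quad\text{on }Q_k^\pm.
$$
By Rouch\'e's theorem such a disc contains exactly one eigenvalue
$\lambda_k^\pm$, and it is simple, once $k$ is at least some constant $k_1$.

\emph{The range of $k$.} It remains to check that $Q_k^\pm\subset G^\pm$ for
$k_1\LE k\LE k_2$, and that $Q_k^\pm$ misses $\Omega_\eps$ for $k>k_2$. By
\eqref{expand}, on $Q_k^\pm$ we have
$$
t-\tau_k=O(\eps^{1/2}\tau_k^{-1/2}),\qquad
\gamma=\pm\eps^{1/2}\tau_k^{-1/2}\bigl(\tfrac12\ln k+O(1)\bigr).
$$
So for large $k_1$ the disc lies in $\Pi\cap\{|Z|\GE1,\ \pm\gamma>0\}$. Both
quantities above are $O(\eps^{1/3})$, which settles the case
$|\tau_k-2/\sqrt3|>\eps^{1/4}$. In the remaining case
$$
\gamma=(\pm\tfrac14+o(1))\,\ell,\qquad
\gamma_*=\tfrac{\sqrt3}2\bigl(\tfrac2{\sqrt3}-\tau_k\bigr)
+(\pm\tfrac18+o(1))\,\ell.
$$
For $k\LE k_2$ the first term of $\gamma_*$ is at least $\frac38\nu\ell$. Hence
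$\gamma_*>\ell/2$ on $Q_k^+$, $\gamma_*>\ell/4$ on $Q_k^-$, and
$\RE\lambda=\gamma-\gamma_*<0$ on both. For $k>k_2$ we get
$\gamma_*\LE(\frac38\nu+\frac18+o(1))\ell$, which is incompatible with
\eqref{omega} because $\nu>1$.

Finally, $k$ runs through consecutive integers starting from $k_1$, and
$(t_k^\pm)^{3/2}=3\pi\eps^{1/2}(k+O(1))$. This gives the first equality in
\eqref{count}. The integral there equals $-\frac23t^{3/2}$, which gives the
second.
\end{proof}

\begin{Note}
The function \eqref{count} is half of the counting function
$2t^{3/2}/(3\pi\eps^{1/2})+O(1)$ of the model problem \cite[Theorem 3]{DS}. In
\cite{DS} the curves are written for $T_1\LE t\LE2/\sqrt3-T_2$. As the lower
edge of $\Omega_\eps$ is oblique, the upper curve leaves $\Omega_\eps$ slightly
after the end of this interval and the lower one slightly before it. Our choice
of $k_2$ covers both the whole interval and the whole domain.
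\end{Note}

\section{The eigenvalues near the ray $[-i/\sqrt3,-i\infty)$}\label{s3}

Put $\mu=i\lambda$, $\rho=\RE\mu=-\IM\lambda$ and
$$
g(\mu)=\int\limits_{-1}^1\sqrt{\mu-ix}\,dx
=\int\limits_{-1}^1e^{-i\pi/4}\sqrt{x-\lambda}\,dx.
$$
This function is real and increasing for $\mu>0$. For $\lambda\in\Pi$ and
$\rho\GE1/2$, differentiation under the integral sign gives
$$
|g'|\LE\rho^{-1/2},\qquad \RE g'\asymp\rho^{-1/2},\qquad g''=O(\rho^{-3/2}).
$$
Define $\rho_k>0$ by $g(\rho_k)=\pi k\eps^{1/2}$, and let
$$
r_\eps=\frac1{\sqrt3}+\theta\eps^{1/2}\ln\eps^{-1},\qquad
\beta(\rho)=\eps^{-1/4}
\exp\Bigl(-\bigl(\tfrac34\bigr)^{1/4}\eps^{-1/2}
\bigl(\rho-\tfrac1{\sqrt3}\bigr)\Bigr).
$$
The function $\beta$ decreases, and $\beta(r_\eps)=\eps^{(\nu-1)/4}$.

\begin{Theorem}\label{t2}
For small $\eps$ and each $k$ with $\rho_k\GE r_\eps-\eps^{1/2}$, problem
\eqref{os}, \eqref{bc} has a simple, purely imaginary eigenvalue
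$$
\lambda_k=-i\Bigl(\rho_k+O\bigl(\eps+\eps^{1/2}\beta(\rho_k)\bigr)\Bigr).
$$
It has no other eigenvalues in $\Pi\cap\{\IM\lambda\LE-r_\eps\}$. The number of
eigenvalues between two points of this part of the ray is the increment of
$g(i\lambda)/(\pi\eps^{1/2})$, up to $O(1)$.
\end{Theorem}

\begin{proof}
Let $\lambda\in\Pi$ and $\rho\GE r_\eps-2\eps^{1/2}$. We have
$$
X=\exp\bigl(\tfrac23\eps^{-1/2}(\mu+i)^{3/2}+i\pi/4\bigr),\qquad
X/X_*=i\exp(i\eps^{-1/2}g).
$$
For fixed $\rho$, the modulus $|X|$ decreases as $\RE\lambda$ grows. So, by
symmetry,
$$
M:=\max\{|X|,|X_*|\}\GE|X(-i\rho)|
=\exp\Bigl(\eps^{-1/2}\int\limits_{1/\sqrt3}^\rho\RE\sqrt{u+i}\,du\Bigr).
$$
The integrand increases from $(3/4)^{1/4}$ to infinity, and
$|m|\asymp|m_*|\asymp\eps^{-1/4}\rho^{3/4}$. Hence
$|m|/M=O(\rho^{-1/2}\beta(\rho))$, and \eqref{main} gives
$\Phi=X^2+X_*^2+O(\delta)M^2$ with
$\delta=\rho^{-1/2}(\eps^{1/2}+\beta(\rho))$. In other words,
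$$
-\frac{\Phi}{2XX_*}=\sin(\eps^{-1/2}g)+O(\delta)\exp(\eps^{-1/2}|\IM g|).
$$
At an eigenvalue, therefore, $g(\mu)=\pi k\eps^{1/2}+O(\eps^{1/2}\delta)$ for
some integer $k$. The imaginary part of this relation and the bounds on $g'$
give $\IM\mu=O(\eps+\eps^{1/2}\beta(\rho))$. The real part then gives the same
bound for $\rho-\rho_k$. This bound is $o(\eps^{1/2})$, so
$\beta(\rho)\asymp\beta(\rho_k)$.

The discs $|\mu-\rho_k|\LE\eps^{1/2}$ are disjoint, since
$|g'|\LE3^{1/4}<\pi/2$ in the region considered. In each of them
$g(\mu)-g(\rho_k)=g'(\rho_k)(\mu-\rho_k)(1+o(1))$. Thus the sine has one simple
zero in the disc, and on the boundary its modulus is of order $\rho_k^{-1/2}$,
whereas $\delta=o(\rho_k^{-1/2})$. By Rouch\'e's theorem the disc contains
exactly one eigenvalue, which is purely imaginary by the symmetry of the
spectrum. The counting formula follows.
\end{proof}

\begin{Note}
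For $\nu\GE3$ the remainder in Theorem \ref{t2} is $O(\eps)$. This remainder is
stated in \cite[Theorem 6]{DS} for all $\nu>1$, but for $1<\nu<3$ it is not
uniform in $k$. Indeed, take two consecutive indices with
$\rho_k-r_\eps\asymp\eps^{1/2}$. On the imaginary axis starred quantities are
complex conjugates, so at $\lambda_k$ formula \eqref{main} reads
$$
\sin(\eps^{-1/2}g)=-\frac{\RE(mSX)}{|X|^2}+O(\eps^{1/2}),\qquad
\Bigl|\frac{mS}X\Bigr|\asymp\eps^{(\nu-1)/4}.
$$
Since $\arg X=\pi/4+\eps^{-1/2}g/2$ there, $\arg(mSX)$ changes by $\pi/2+o(1)$
from one index to the next. Hence
$|\lambda_k+i\rho_k|\asymp\eps^{(\nu+1)/4}$ for at least one of the two.
\end{Note}

\begin{thebibliography}{99}

\bibitem{AH}
Y.~Almog, B.~Helffer, \textit{Eigenvalues of the linearized Navier--Stokes
operator near locally Couette laminar flows}// arXiv:2609.12029. 2026.

\bibitem{Ch}
S.~J.~Chapman, \textit{Subcritical transition in channel flows}// J. Fluid Mech.
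2002. \textbf{451}. 35--97.

\bibitem{Co}
E.~T.~Copson, \textit{On the asymptotic expansion of Airy's integral}// Proc.
Glasgow Math. Assoc. 1963. \textbf{6}. 113--115.

\bibitem{DR}
P.~G.~Drazin, W.~H.~Reid, \textit{Hydrodynamic Stability}// Cambridge University
Press. 1981.

\bibitem{DS}
A.~V.~Dyachenko, A.~A.~Shkalikov, \textit{On the Orr--Sommerfeld equation with
linear profile}// arXiv:math/0212127. 2002.

\bibitem{Mor}
C.~S.~Morawetz, \textit{The eigenvalues of some stability problems involving
viscosity}// J. Rational Mech. Anal. 1952. \textbf{1}. 579--603.

\bibitem{Ol}
F.~W.~J.~Olver, \textit{Asymptotics and Special Functions}// Academic Press.
1974.

\bibitem{Ro}
V.~A.~Romanov, \textit{Stability of plane-parallel Couette flow}// Funct. Anal.
Appl. 1973. \textbf{7}. 137--146.

\bibitem{Sh1}
A.~A.~Shkalikov, \textit{The limit behavior of the spectrum for large parameter
values in a model problem}// Math. Notes 1997. \textbf{62}. 796--799.

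\bibitem{Sh2}
A.~A.~Shkalikov, \textit{Spectral portraits of the Orr--Sommerfeld operator with
large Reynolds numbers}// arXiv:math-ph/0304030. 2003.

\bibitem{Sh3}
A.~A.~Shkalikov, \textit{Spectral portraits and the resolvent growth of a model
problem associated with the Orr--Sommerfeld equation}// arXiv:math/0306342.
2003.

\bibitem{Wa}
W.~Wasow, \textit{On small disturbances of plane Couette flow}// J. Research
Nat. Bur. Standards 1953. \textbf{51}. 195--202.

\end{thebibliography}

\end{document}
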